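\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newcommand{\iso}{\cong}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Gap Theorem for Maximal Independent Sets in Connected Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $c(n,r)$ be the largest number of maximal independent sets in a connected graph with $n$ vertices and at most $r$ cycles. Sagan and Vatter found $c(n,r)$, together with the extremal graphs, in the range left open by earlier work. Their proof combines a computer search with a long analysis of ear decompositions. We give a short proof that needs neither. It is based on a maximal connected set of vertices that fails to dominate the graph, and the only result it takes for granted is the Moon-Moser Theorem.
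\end{abstract}

\section{Introduction and preliminary lemmas}

All graphs are finite and simple. A set of pairwise nonadjacent vertices is {\em independent}, and it is {\em maximal\/} if no vertex can be added to it without losing this property. Write $m(G)$ for the number of maximal independent sets of $G$ and $r(G)$ for its number of cycles. We are concerned with $c(n,r)$, the maximum of $m(G)$ over connected $n$-vertex graphs with $r(G)\le r$.

Moon and Moser~\cite{mm} maximized $m(G)$ over all graphs of a given order. The connected case is due to Griggs, Grinstead, and Guichard~\cite{ggg} and, for large orders, to F\"uredi~\cite{fur}. This gives $c(n,r)$ as soon as $r$ reaches the number of cycles in the extremal connected graph. At the other end, Goh, Koh, Sagan, and Vatter~\cite{gksv} found $c(n,r)$ for $r\le n/3$. When $3\nmid n$ there is a gap between these ranges, and the main theorem of Sagan and Vatter~\cite[Theorem 2.3]{sv} covers it. Their proof checks $n\le10$ by computer and then works through the possible endblocks, which are subdivisions of more than a dozen multigraphs. They also obtain results on maximum independent sets, which we do not consider.

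In Section~\ref{sec-gap} we reprove this Gap Theorem, including the description of the extremal graphs. A partition available in every connected noncomplete graph leads us to a vertex of degree at most three whose nonneighbors induce a connected graph, and only a few short cases remain. The theorem of~\cite{gksv} is not needed. The bound of~\cite{ggg} is used once, and in Section~\ref{sec-ggg} we show that the same argument proves it too.

We now fix notation and collect some elementary facts. Disjoint union is denoted by $\uplus$, and $tG$ consists of $t$ disjoint copies of $G$. Throughout,
$$
n=3k+j\quad\mbox{with } j\in\{0,1,2\}.
$$
Define four functions by the following table.
$$
\begin{array}{c|c|c|c|c}
n&g(n)&c(n)&f(n)&r_1(n)\\ \hline
3k&3^k&2\cdot3^{k-1}+2^{k-1}&2\cdot 3^{k-1}&k\rule{0pt}{14pt}\\
3k+1&4\cdot3^{k-1}&3^k+2^{k-1}&3^k&k+6\\
3k+2&2\cdot3^k&4\cdot3^{k-1}+3\cdot2^{k-2}&4\cdot3^{k-1}+2^{k-1}&k+12
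\end{array}
$$
The {\em Moon-Moser graphs\/} are $kK_3$ for $j=0$, the two graphs $2K_2\uplus(k-1)K_3$ and $K_4\uplus(k-1)K_3$ for $j=1$, and $K_2\uplus kK_3$ for $j=2$. The connected ones are $K_2$, $K_3$, and $K_4$.

\begin{theorem}[Moon and Moser~\cite{mm}]\label{mm}
A graph $G$ of order $n\ge2$ satisfies $m(G)\le g(n)$, and equality holds exactly for the Moon-Moser graphs.
\end{theorem}

The graph with no vertices has $m=1$. Since $g(0)=1$, $g(1)=4/3$, and $g$ is strictly increasing, every graph with {\em at most\/} $n$ vertices has $m\le g(n)$. For $n\ge2$, equality forces a Moon-Moser graph with exactly $n$ vertices. We will use this without further comment.

\begin{theorem}[Griggs, Grinstead, and Guichard~\cite{ggg}]\label{ggg}
A connected graph $G$ of order $n\ge6$ satisfies $m(G)\le c(n)$.
\end{theorem}

The extremal graph found in~\cite{ggg} has $r_1(n)$ cycles, and $f(n)$ will be the maximum for connected graphs with fewer. All the arithmetic we need can be read from the next table, in which $n\ge6$, $a=3^{k-2}$, and $b=2^{k-2}$. Note that $a\ge b$, with equality only for $k=2$.
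\begin{equation}\label{table}
\begin{array}{c|ccccc|cc}
j&f(n)&f(n-1)&f(n-2)&f(n-3)&f(n-4)&g(n-3)&g(n-4)\\ \hline
0&6a&4a+b&3a&2a&\frac43a+\frac12b&3a&2a\rule{0pt}{14pt}\\
1&9a&6a&4a+b&3a&2a&4a&3a\\
2&12a+2b&9a&6a&4a+b&3a&6a&4a
\end{array}
\end{equation}

\begin{lemma}\label{ineq}
The following hold, the first for $n\ge3$ and the others for $n\ge6$.
\begin{enumerate}
\item[(1)] $g(n-1)\le f(n)$, with equality if and only if $j\ne2$.
\item[(2)] $2f(n-3)+g(n-4)=f(n)$.
\item[(3)] If $r_1(n)>6$, then $n\ge7$ and $f(n-1)+f(n-4)<f(n)$.
\item[(4)] $r_1(n-1)\ge r_1(n)-6$, $\ r_1(n-3)=r_1(n)-1$, and $r_1(n-4)\ge r_1(n)-7$. If $j\ne2$, then $r_1(n-2)\ge r_1(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Everything is immediate from the two tables except (3) for $j=0$. There the claim is $9b<4a$, which holds because $k\ge7$.
\end{proof}

As usual, $N(v)$ is the set of neighbors of $v$ and $N[v]=N(v)\cup\{v\}$. We identify a set of vertices with the subgraph it induces.

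\begin{proposition}\label{basic}
Exactly $m(G-N[v])$ maximal independent sets of $G$ contain $v$, and at most $m(G-N[v]-w)$ of these avoid another given vertex $w$. Moreover,
$$
m(G)\le m(G-v)+m(G-N[v]).
$$
\end{proposition}
\begin{proof}
Removing $v$ is a bijection from the maximal independent sets containing $v$ to those of $G-N[v]$. The rest follows because a maximal independent set stays maximal when a vertex outside it is deleted.
\end{proof}

Finally, a non-cutvertex $v$ of a connected graph $G$ lies on at least $\binom{\deg v}{2}$ cycles, since any two of its neighbors are joined by a path in $G-v$.

\section{Closing the gap}\label{sec-gap}

Following~\cite{sv}, if $F$ and $H$ are disjoint unions of complete graphs, we let $K_1*[F,H]$ be the graph formed from $F\uplus H$ by adding a new vertex with one neighbor in each component of $F$ and two in each component of $H$. The maximal independent sets of such graphs are easy to count.

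\begin{lemma}\label{cone}
Suppose that the components of $G-z$ are complete, and that the $i$th has $n_i$ vertices, of which $d_i$ are adjacent to $z$. Call it {\em full\/} if $d_i=n_i$. Then
$$
m(G)=\begin{cases}
\prod_i n_i&\mbox{if no component is full,}\\[3pt]
\prod_i n_i+\prod_{i:\,d_i<n_i}(n_i-d_i)&\mbox{otherwise.}
\end{cases}
$$
\end{lemma}
\begin{proof}
The vertex $z$ lies in $\prod_{d_i<n_i}(n_i-d_i)$ maximal independent sets. The remaining ones are the transversals of the components that meet $N(z)$. All transversals do so if some component is full, and otherwise all but $\prod(n_i-d_i)$ do.
\end{proof}

Our replacement for endblocks and ears is the following. A {\em split\/} of $G$ is a partition of its vertices into nonempty sets $R,S,X$ such that
\begin{enumerate}
\item[(a)] $R$ is connected, and there is no edge between $R$ and $X$;
\item[(b)] each vertex of $S$ has a neighbor in $R$ and is adjacent to all of $X$.
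\end{enumerate}
The way we find a split is familiar from work on Dirac's theorem about simplicial vertices; see Chv\'atal, Rusu, and Sritharan~\cite{crs}, and compare the moplexes of Berry and Bordat~\cite{bb}.

\begin{lemma}[Split Lemma]\label{split}
Every connected noncomplete graph $G$ has a split. For any split $(R,S,X)$ the following hold.
\begin{enumerate}
\item[(1)] If $W\subseteq S\cup X$ and $S\not\subseteq W$, then $G-W$ is connected.
\item[(2)] $m(G)=m(X)\,m(R)+\sigma$, where $\sigma$ counts the maximal independent sets of $G$ that meet $S$. These are exactly the maximal independent sets of $G-X$ that meet $S$, so $\sigma$ depends only on $G-X$ and $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $G$ is not complete, some single vertex fails to dominate it. Let $R$ be an inclusion-maximal connected set that fails to dominate $G$. Let $S$ consist of the vertices outside $R$ with a neighbor in $R$, and let $X$ be the rest. Then $X\neq\emptyset$, and $S\ne\emptyset$ since $G$ is connected. For $s\in S$ the set $R\cup\{s\}$ is connected, so it dominates $G$. Thus $s$ is adjacent to all of $X$.

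Part (1) is clear from (a) and (b). For (2), every maximal independent set of $G-S=X\uplus R$ meets $X$ and hence dominates $S$. So these are the maximal independent sets of $G$ avoiding $S$. An independent set that meets $S$ avoids $X$ and dominates it, which gives the description of $\sigma$.
\end{proof}

We can now state the theorem. The case $j=0$, which is known from~\cite{gksv}, is included so that the induction supports itself.

\begin{theorem}[Gap Theorem]\label{gap}
Let $G$ be a connected graph with $n\ge3$ vertices and fewer than $r_1(n)$ cycles. Then
$$
m(G)\le f(n).
$$
For $n\ge7$ and $j\ne0$, equality holds if and only if $G$ is isomorphic to one of the following.
\begin{enumerate}
\item[(I)] $K_1*[(k-i)K_3,\ iK_3]$, where $j=1$ and $i\in\{0,1,2\}$.
\item[(II)] $K_1*[(k-1)K_3\uplus(2-i)K_2,\ iK_2]$, where $j=2$ and $i\in\{1,2\}$.
\item[(III)] $K_1*[(3-i)K_2,\ iK_2]$, where $n=7$ and $i\in\{1,2,3\}$.
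\end{enumerate}
\end{theorem}

These graphs have $k+2i$, $k-1+i$, and $i$ cycles, respectively. Hence $c(n,r)=f(n)$ for $n\ge7$ and $k\le r<r_1(n)$, and the extremal graphs are those on the list with at most $r$ cycles. The first two graphs in (III) are called $C(7,1)$ and $E$ in~\cite{sv}. They appear there as exceptions to the theorem of~\cite{gksv} but are left out of the equality clause of the Gap Theorem. Each has $f(7)=9$ maximal independent sets, so they belong on the list.

\begin{proof}[Proof of Theorem~\ref{gap}]
Call a connected graph of order $t\ge 3$ {\em admissible\/} if it has fewer than $r_1(t)$ cycles. We use induction on $n$, and Lemma~\ref{ineq}~(4) will tell us which subgraphs are admissible. For $n=3,4,5$, no admissible graph is a Moon-Moser graph, so $m(G)\le g(n)-1=f(n)$.

Now let $n\ge6$, and let $G$ be {\em extremal}, meaning that it maximizes $m$ among admissible graphs of order $n$. By Lemma~\ref{cone}, the value $f(n)$ is attained by the listed graphs and, for $j=0$, by the admissible graph $K_1*[(k-1)K_3\uplus K_2,\emptyset]$. Therefore
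$$
m(G)\ge f(n).
$$
We will prove the following statement and then read off the extremal graphs.
\begin{enumerate}
\item[($*$)] We have $m(G)=f(n)$, and there is a vertex $z$ such that either $G-z$ is a Moon-Moser graph, or $n=7$ and $G-z$ is $3K_2$ or $K_2\uplus K_4$.
\end{enumerate}
The next three lemmas apply to every extremal graph $G$ of order $n$. The first two adapt estimates made in~\cite{sv} for endblocks.

\begin{lemma}\label{deg}
Every non-cutvertex of $G$ has degree at most $3$.
\end{lemma}
\begin{proof}
A non-cutvertex $v$ of degree at least 4 lies on at least 6 cycles. Then $r_1(n)>6$ and $G-v$ is admissible, so Proposition~\ref{basic} and Lemma~\ref{ineq} give the contradiction
\[
m(G)\le f(n-1)+g(n-5)\le f(n-1)+f(n-4)<f(n).\qedhere
\]
\end{proof}

In particular, $G$ is not complete, so it has a split.

\begin{lemma}[Pendant Lemma]\label{pendant}
Suppose $G$ has a split with $S=\{s\}$ and $X\iso K_p$, where $p\le2$. Then $s$ has a unique neighbor $z$ in $R$, and $(*)$ holds for this $z$.
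\end{lemma}
\begin{proof}
By the Split Lemma,
$$
m(G)=p\,m(R)+m(R-N(s))\le p\,m(R)+g(n-p-2).
$$
If $p=2$, then $R$ misses a triangle of $G$ and is admissible. So the right side is at most $2f(n-3)+g(n-4)=f(n)$.

Let $p=1$. If $j\neq2$, then $R$ is admissible and $m(R)\le f(n-2)$. If $j=2$, Theorem~\ref{ggg} gives $m(R)\le 6a+2b$. By~\eqref{table}, the right side is at most $6a$, $8a+b$, or $12a+2b$ for $j=0,1,2$. This is at most $f(n)$, and for $j=1$ it is smaller unless $n=7$.

Thus equality holds throughout, and $R-N(s)$ is a Moon-Moser graph of order $n-p-2$. So $s$ has just one neighbor $z$ in $R$, and $G-z=K_{p+1}\uplus(R-z)$. This is again a Moon-Moser graph unless $p=j=1$, in which case $n=7$ and it is $3K_2$ or $K_2\uplus K_4$.
\end{proof}

\begin{lemma}\label{complete}
If $G$ has a split in which $X$ is not complete, then $(*)$ holds.
\end{lemma}
\begin{proof}
No component of $X$ is a single vertex or a path on three vertices. Otherwise we could delete that vertex, or an end of that path, without changing $m(X)$. By the Split Lemma, the result would be a connected graph of order $n-1\ge5$ with $m(G)$ maximal independent sets. This would give $m(G)<g(n-1)\le f(n)$.

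If $|S|\ge2$, then the vertices of $S$ are non-cutvertices of degree at least $|X|+1$. Lemma~\ref{deg} then forces $X\iso2K_1$, which was just excluded. So $S=\{s\}$. The vertices of $X$ are non-cutvertices adjacent to $s$, so $X$ has maximum degree at most 2.

Suppose a component $Y$ of $X$ has $l\ge4$ vertices. It is not a Moon-Moser graph, so $m(Y)<g(l)$. Replace $Y$ by the Moon-Moser graph of order $l$ that has no $K_4$, keeping $s$ adjacent to all $l$ vertices. By the Split Lemma this increases $m(G)$. The cycles meeting $Y$ lie in $Y\cup\{s\}$, and before the change there were at least $\binom l2$ of them. Afterwards each $K_2$ accounts for 1 cycle and each $K_3$ for 7. The total is 2 for $l=4$, is 8 for $l=5$, and is at most $7l/3\le\binom l2$ for $l\ge6$. So the new graph is admissible, contrary to extremality.

Hence $X$ has at least two components, each a $K_2$ or a $K_3$. Let $Y$ be one of them, and form an admissible graph $G'$ by deleting all but one of the edges between $s$ and $Y$. Since $s$ is still adjacent to all of another component,
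$$
m(G')=m(G-s)+(|Y|-1)\,m(R-N(s)),
$$
whereas $m(G)=m(G-s)+m(R-N(s))$. So $|Y|=2$ and $G'$ is also extremal. Write $Y=\{v,w\}$, where $v$ is the leaf of $G'$. The Pendant Lemma, applied to the split $(G'-Y,\{w\},\{v\})$, shows that $G'$ satisfies $(*)$ with $z=s$. So does $G$, because $G-s=G'-s$.
\end{proof}

Fix a split of $G$ and a vertex $v\in X$. By Lemma~\ref{complete} we may assume that $X$ is complete, so that $G-N[v]=R$ is connected. As $v$ is a non-cutvertex, $|X|+|S|=\deg v+1\le4$. After the Pendant Lemma we are left with
$$
(|X|,|S|)=(1,2),\ (1,3),\ (2,2),\mbox{ or }(3,1).
$$
Thus $v$ has degree 2 or 3 and lies on a cycle. Its neighbors have degree at least 2, and at least 3 if $|X|>1$. If $\deg v=2$, then $R$ has order $n-3$ and is admissible. We distinguish three cases.

\medskip\noindent{\bf Case 1: $v$ has a neighbor $s$ of degree 2.}
Then $X=\{v\}$ and $N(s)=\{v,y\}$ with $y\in R$. Put $H=G-N[y]-v$. Since $y$ has a neighbor in $R$, the graph $H$ has at most $n-4$ vertices. Let $\tau$ be the number of maximal independent sets containing $y$ but not $v$, so that $\tau\le m(H)\le g(n-4)$. Every maximal independent set meets $N[s]$, and therefore
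$$
m(G)=m(G-N[s])+m(R)+\tau.
$$

We apply the Moon-Moser transformation~\cite{ggg,mm}, a special case of which is used in~\cite{sv}. Form $G'$ by deleting the edges at $v$ and then joining $v$ to $s$ and $y$. The graph $G'$ is connected and $v$ lies on only one of its cycles, so it is admissible. Each of its maximal independent sets contains exactly one of $s,v,y$, so
$$
m(G')=2m(G-N[s])+m(H).
$$
Since $m(G')\le m(G)$, we get $m(G-N[s])\le m(R)$, and hence
\begin{equation}\label{twin}
m(G)\le 2m(R)+\tau.
\end{equation}

If $\deg v=2$, every set counted by $\tau$ also contains the other neighbor of $v$. Then $\tau\le g(n-5)$ by Proposition~\ref{basic} applied to $H$, and $m(G)\le2f(n-3)+g(n-5)<f(n)$.

If $\deg v=3$, then $v$ lies on at least three cycles, so $n\ge7$ and $|R|=n-4\ge3$. If $R$ is not complete, then $m(R)<g(n-4)$. If it is complete, then $y$ has at least two neighbors in $R$, and $\tau\le g(n-5)$. Either way, $m(G)<3g(n-4)=g(n-1)\le f(n)$. So Case 1 cannot occur.

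\medskip\noindent{\bf Case 2: $\deg v=2$ and both neighbors $s_1,s_2$ have degree at least 3.}
As in the Triangle Lemma of~\cite{sv}, we sort the maximal independent sets by how they meet $N[v]$:
\begin{align*}
m(G)&\le m(R)+m(G-N[s_1])+m(G-N[s_2]-s_1)\\
&\le f(n-3)+2g(n-4)\ \le\ 2f(n-3)+g(n-4)\ =\ f(n).
\end{align*}
Equality holds throughout, so $j\ne2$, and $G-N[s_1]$ and $G-N[s_2]-s_1$ are Moon-Moser graphs of order $n-4$. It follows that $s_1$ and $s_2$ are adjacent, each $s_i$ has a single neighbor $y_i$ in $R$, and these two graphs are $R-y_1$ and $R-y_2$. If $j=0$, then $R-y_1$ has $k-2$ cycles and the non-cutvertex $s_1$ lies on three more, which is too many. So $j=1$ and $R-y_1\iso R-y_2\iso(k-1)K_3$.

Suppose $y_1\ne y_2$, and let $y_2ww'$ be the triangle of $R-y_1$ containing $y_2$. The edge $ww'$ also lies in a triangle of $R-y_2$, whose third vertex must be $y_1$. This gives four $y_1$--$y_2$ paths in $R$, and each can be closed to a cycle through either $s_2s_1$ or $s_2vs_1$. Then $r(G)\ge(k-1)+8>r_1(n)$, a contradiction. So $y_1=y_2$ and $G-y_1\iso kK_3$, which proves $(*)$.

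\medskip\noindent{\bf Case 3: $\deg v=3$ and all three neighbors have degree at least 3.}
At least two of the neighbors $w$ of $v$ satisfy $S\ne\{w\}$. For such a $w$, the graph $G-v-w$ is connected by the Split Lemma, and $w$ has at least two neighbors in it. So in $G-v$ the vertex $w$ lies on a cycle and is joined to every other vertex by at least two paths. Consequently each of the three pairs of neighbors of $v$ gives at least two cycles through $v$, and
$$
r(G-v)\le r(G)-6,\qquad r(R)\le r(G)-7.
$$
Thus $r_1(n)>6$, both $G-v$ and $R$ are admissible, and
$$
m(G)\le m(G-v)+m(R)\le f(n-1)+f(n-4)<f(n).
$$
So Case 3 cannot occur either. This proves $(*)$, and with it the inequality.

\medskip
It remains to identify $G$ when $n\ge7$ and $j\ne0$. We use $(*)$ and Lemma~\ref{cone}.

If $G-z\iso kK_3$, then a triangle containing 1, 2, or 3 neighbors of $z$ accounts for 1, 3, or 7 cycles. As $r(G)\le k+5$, no triangle is full and at most two contain two neighbors of $z$. This gives (I).

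In all other cases $m(G-z)<f(n)$, so some component of $G-z$ is full. If $G-z\iso K_2\uplus K_4$, this gives $r(G)\ge8=r_1(7)$. If $G-z\iso K_4\uplus(k-1)K_3$, it gives $r(G)\ge(k+6)+6=r_1(n)$. Neither is allowed. If $G-z\iso3K_2$, we obtain (III). Finally, if $G-z\iso2K_2\uplus(k-1)K_3$, then $m(G)=f(n)$ requires $\prod_{d_i<n_i}(n_i-d_i)=2^{k-1}$. So $z$ has exactly one neighbor in each triangle, and one or both copies of $K_2$ are full. This gives (II).
\end{proof}

\section{The connected bound revisited}\label{sec-ggg}

Theorem~\ref{ggg} entered only in the Pendant Lemma. It follows from the argument above with the cycle counts left out, so that the Gap Theorem rests on Theorem~\ref{mm} alone.

\begin{proof}[Proof of Theorem~\ref{ggg}]
We show by induction that $m(G)\le c(n)$ for all $n\ge2$. For $n=2,3,4,5$ the formula gives $c(n)=25/12,\,3,\,4,\,11/2$, and the claim follows from Theorem~\ref{mm}. For $n\ge6$ we have these values.
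$$
\begin{array}{c|ccccc}
j&c(n)&c(n-1)&c(n-2)&c(n-3)&c(n-4)\\ \hline
0&6a+2b&4a+\frac32b&3a+b&2a+b&\frac43a+\frac34b\rule{0pt}{14pt}\\[2pt]
1&9a+2b&6a+2b&4a+\frac32b&3a+b&2a+b\\[2pt]
2&12a+3b&9a+2b&6a+2b&4a+\frac32b&3a+b
\end{array}
$$
Together with~\eqref{table} and $a\ge b$, they show that each of
$$
c(n-1)+c(n-4),\qquad c(n-2)+g(n-3),\qquad 2c(n-3)+g(n-4)
$$
is at most $c(n)$. Also, $g(t-1)\le c(t)$ for all $t\ge2$.

Let $G$ maximize $m$ among connected graphs of order $n$, and suppose $m(G)>c(n)$. Repeat the proof of Theorem~\ref{gap} with ``connected'' for ``admissible'' and $c$ for $f$. In Lemma~\ref{deg} and Case 3, $m(G)$ is bounded by the first of the three expressions. In the Pendant Lemma it is bounded by the second or third, and the proof of Lemma~\ref{complete} reduces a noncomplete $X$ to that situation. In Case 2 it is bounded by the third. The same is true in Case 1 by~\eqref{twin}, since $m(R)\le c(n-3)$ and $\tau\le g(n-4)$. Every case contradicts $m(G)>c(n)$.
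\end{proof}

\end{document}
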